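# Automatic smoothness of unitary representations under a spectral condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a continuous unitary representation of a locally convex Lie group $G$ with a smooth exponential map. Suppose that the operators $i\overline{\mathrm d\pi}(x)$ are uniformly bounded above on a non-empty open subset of the Lie algebra. Zellner conjectured that $\pi$ then has a dense space of smooth vectors. We prove this for all regular and all locally exponential Lie groups, with no condition on the structure of the Lie algebra. For arbitrary $G$ we show that $\pi$ is smooth if and only if its Hölder vectors are dense, and we disprove the conjecture in this generality. The counterexample is a character of an abelian Lie group modeled on an incomplete metrizable space. We also show that every regular Lie group has the Trotter property.

**Mathematics Subject Classification.** Primary 22E65; Secondary 22E45, 22E66

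**Keywords.** infinite-dimensional Lie group, smooth vector, semibounded representation, Trotter property, form sum

## 1. Introduction

Let $G$ be a Lie group with Lie algebra $\mathfrak g$ and a smooth exponential map $\exp:\mathfrak g\to G$. As in [11, 15], model spaces are Hausdorff locally convex spaces and need not be complete. Let $\pi:G\to\mathrm U(\mathcal H)$ be a strongly continuous unitary representation. It is called *smooth* if the space $\mathcal H^\infty$ of vectors with smooth orbit maps is dense. Write $\overline{\mathrm d\pi}(x)$ for the skew-adjoint generator of $t\mapsto\pi(\exp tx)$, and put

$$s_\pi(x):=\sup\operatorname{Spec}\big(i\overline{\mathrm d\pi}(x)\big),\qquad W_\pi:=\{x\in\mathfrak g: s_\pi\text{ is bounded above near }x\}.$$

A smooth representation with $W_\pi\neq\emptyset$ is called *semibounded*.

Zellner conjectured that $W_\pi\ne\emptyset$ alone forces $\pi$ to be smooth [15, Conj. 4.1]. His main theorem [15, Thm. 2.9] needs a family of integral subgroups on which $\pi$ is already smooth, whose Lie algebras span a dense subspace and share a point of $W_\pi$. Under this assumption he obtains smoothness if $G$ is locally exponential, and a dense common domain for the generators if $G$ has the Trotter property. I know of no later progress on the conjecture.

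In this article we decide the conjecture as stated, and prove it for the two standard classes of infinite-dimensional Lie groups.

- It holds for every regular Lie group and for every locally exponential Lie group (Theorem 2.9(a)). No subgroups are needed. Neither class contains the other, even for complete model spaces: $\mathrm{Diff}(S^1)$ is not locally exponential, and a non-regular BCH group is constructed in [6].
- For arbitrary $G$, a representation with $W_\pi\neq\emptyset$ is smooth exactly when its Hölder vectors are dense (Theorem 2.9(b)).
- The conjecture is false in general, even for characters of connected abelian groups (Theorem 3.4).

Section 2 contains the positive results. We first show that regular Lie groups have the Trotter property, which was known for $R$-regular groups [5] and locally $\mu$-convex groups [7]. We then use Kato's product formula [9] to show that the generators near a point of $W_\pi$ have a common form domain. As an application, we remove the diagonalizability assumption from Zellner's theorem on oscillator groups. Section 3 contains the counterexample, and Section 4 states what remains open.

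Several ideas come from earlier work. Holomorphic boundary values are used to relate real and imaginary time in product formulas in [2, 3]. The passage from form bounds to smooth vectors is modeled on the commutator argument of [14, Sect. 3.2], where $\pi$ is assumed smooth. Telescoping Trotter products is taken from [1, 13], and concatenating reparametrized curves from [8]. The Hölder criterion was suggested by Glöckner's theorem on Hölder continuous homomorphisms [4]. The last step of the counterexample is an Eilenberg swindle.

## 2. Smooth vectors

We write $H(x):=-i\overline{\mathrm d\pi}(x)$, so that $s_\pi(x)\le c$ means $H(x)\ge -c$. Let $\mathcal D^\infty(x)$ be the common domain of all powers of $H(x)$. Let $\mathcal D_c^\infty(\mathfrak g)$ consist of those $v\in\mathcal H$ for which all the maps

$$\omega_v^k:\mathfrak g^k\to\mathcal H,\qquad \omega_v^k(x_1,\dots,x_k):=\overline{\mathrm d\pi}(x_1)\cdots\overline{\mathrm d\pi}(x_k)v$$

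are everywhere defined, continuous and $k$-linear. This space contains $\mathcal H^\infty$ and is invariant under each $\overline{\mathrm d\pi}(x)$.

Scalar products are linear in the first argument, and $\delta\gamma=\gamma^{-1}\gamma'$ is the left logarithmic derivative. We fix a $\mathfrak g$-valued chart $\varphi$ around $\mathbf 1$ with $\varphi(\mathbf 1)=0$ and $\mathrm d\varphi(\mathbf 1)=\mathrm{id}$. For $w\in\mathcal H$ and $\varepsilon>0$ we use the symmetric $\mathbf 1$-neighborhood

$$U(w,\varepsilon):=\{g\in G:\|\pi(g)w-w\|<\varepsilon\}.$$

### 2.1. Approximation of curves by exponentials

**Definition 2.1.** (a) $G$ has *continuous evolution* if for every $\mathbf 1$-neighborhood $U$ there are $m\in\mathbb N_0$ and a continuous seminorm $q$ on $\mathfrak g$ with the following property. Every smooth $\eta:[0,1]\to G$ with $\eta(0)=\mathbf 1$ and $\sup_t q((\delta\eta)^{(i)}(t))\le1$ for $0\le i\le m$ satisfies $\eta(1)\in U$.

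Recall that $G$ is *regular* if $\delta\eta\mapsto\eta(1)$ is defined and smooth on all of $C^\infty([0,1],\mathfrak g)$. Continuity of this map at $0$ shows that regular groups have continuous evolution.

(b) A vector $w$ is a *Hölder vector* if there are $\alpha>0$ and a continuous seminorm $q$ with $\|\pi(g)w-w\|\le q(\varphi(g))^\alpha$ for all $g$ near $\mathbf 1$. By the mean value theorem, smooth vectors are Hölder vectors.

(c) A smooth map $\rho:\mathbb R^2\to G$ is *$k$-flat* if, for every $t$, the curve $\rho(t,\cdot)$ has the same $k$-jet at $0$ as the constant curve $\mathbf 1$. A set $U\subset G$ is *stable* if there is a $k\in\mathbb N$ such that, for every $k$-flat $\rho$, every $R>0$ and all sufficiently large $n$,

$$\rho(t_1,h_1)\cdots\rho(t_n,h_n)\in U\qquad\text{whenever } |t_j|\le R,\ |h_j|\le R/n .$$

**Lemma 2.2.** (a) *If $G$ has continuous evolution, then every $\mathbf 1$-neighborhood is stable.*

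(b) *If the Hölder vectors are dense, then every $U(w,\varepsilon)$ is stable.*

*Proof.* (a) Choose $m$ and $q$ for $U$, and put $k:=m+1$. Let $\rho$ be $k$-flat and let $\zeta(t,\cdot):=\delta(\rho(t,\cdot))$. Then $\partial_h^l\zeta(t,0)=0$ for $l<k$. Taylor's formula gives

$$q(\partial_h^l\zeta(t,h))\le C|h|^{k-l}\qquad (l\le k,\ |t|,|h|\le R).$$

Fix a smooth $\sigma:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Define a smooth curve $\eta:[0,1]\to G$ by

$$\eta\big(\tfrac{j-1+\tau}{n}\big):=\rho(t_1,h_1)\cdots\rho(t_{j-1},h_{j-1})\,\rho(t_j,h_j\sigma(\tau)),\qquad \tau\in[0,1],\ 1\le j\le n.$$

At this point $\delta\eta$ equals $nh_j\sigma'(\tau)\zeta(t_j,h_j\sigma(\tau))$. Its $\tau$-derivatives of order at most $m$ are sums of bounded multiples of $nh_j\cdot h_j^l\,\partial_h^l\zeta(t_j,h_j\sigma(\tau))$ with $l\le m$. They are therefore $O(n^{-k})$ with respect to $q$. Hence $q((\delta\eta)^{(i)})=O(n^{i-k})=O(1/n)$ for $i\le m$, uniformly in the $t_j$ and $h_j$. So $\eta(1)\in U$ for large $n$.

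(b) Choose a Hölder vector $w'$ with $\|w-w'\|<\varepsilon/4$, with exponent $\alpha$ and seminorm $q$. Choose $k$ with $(k+1)\alpha>1$. For $k$-flat $\rho$ we have $q(\varphi(\rho(t,h)))\le C|h|^{k+1}$ for $|t|\le R$ and small $h$. With $g_j:=\rho(t_j,h_j)$, unitarity gives

$$\|\pi(g_1\cdots g_n)w'-w'\|\le\sum_j\|\pi(g_j)w'-w'\|=O(n^{1-(k+1)\alpha}).$$

This is less than $\varepsilon/2$ for large $n$. □

**Lemma 2.3.** *Let $U$ be a $\mathbf 1$-neighborhood. Assume that $U$ is stable or that $G$ is locally exponential. Let $\gamma:\mathbb R\to G$ be smooth with $\gamma(0)=\mathbf 1$. Then there are $h_0>0$ and a continuous map $z:[0,1]\times[-h_0,h_0]\to\mathfrak g$ with $z(t,0)=\delta\gamma(t)$ such that, for every $R>0$ and all large $n$:*

(a) $\gamma(t/n)^n\in U\exp\big(t\,z(0,t/n)\big)$ *for* $|t|\le R$.

(b) *With $y_j:=z(j/n,1/n)$, we have $\exp(y_0/n)\cdots\exp(y_{j-1}/n)\in U\gamma(j/n)$ for $0\le j\le n$.*

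*Proof.* Put $\beta(t,h):=\gamma(t)^{-1}\gamma(t+h)$. If $G$ is locally exponential, take $z(t,h):=h^{-1}\log\beta(t,h)$, extended continuously to $h=0$. Then (a) and (b) hold even with $\{\mathbf 1\}$ in place of $U$.

Now let $U$ be stable, with $k$ as in Definition 2.1(c). We look for $z$ in the form $z(t,h)=\sum_{l<k}h^lz_l(t)$. The map $\varphi\circ\exp$ has derivative $\mathrm{id}$ at $0$. Hence the Taylor coefficient of $h^{l+1}$ in $\varphi(\exp(hz(t,h)))$ is $z_l(t)$ plus a continuous polynomial in $z_0(t),\dots,z_{l-1}(t)$. We can thus choose smooth maps $z_l:\mathbb R\to\mathfrak g$ recursively, starting with $z_0=\delta\gamma$, so that $\exp(hz(t,h))$ and $\beta(t,h)$ have the same $k$-jet at $h=0$.

Put $e(h):=\exp(hz(0,h))$. The maps

$$\rho_1(t,h):=\exp(tz(0,h))\,\gamma(h)e(h)^{-1}\exp(-tz(0,h)),$$

$$\rho_2(t,h):=\gamma(t)\exp(hz(t,h))\gamma(t+h)^{-1}$$

are then $k$-flat. Their products telescope:

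$$\prod_{j=0}^{n-1}\rho_1(jh,h)=\gamma(h)^ne(h)^{-n},\qquad \prod_{i=0}^{j-1}\rho_2\big(\tfrac in,\tfrac1n\big)=\exp\big(\tfrac{y_0}n\big)\cdots\exp\big(\tfrac{y_{j-1}}n\big)\gamma\big(\tfrac jn\big)^{-1}.$$

Take $h=t/n$ in the first product, and pad the second with factors $\rho_2(0,0)=\mathbf 1$. Stability gives (a) and (b). □

**Corollary 2.4.** *Suppose that $G$ has continuous evolution, for instance that $G$ is regular. For every smooth curve $\gamma$ with $\gamma(0)=\mathbf 1$,*

$$\gamma(t/n)^n\to\exp(t\gamma'(0))$$

*uniformly for $t$ in compact sets. In particular, $G$ has the Trotter property, which is the case $\gamma(t)=\exp(tx)\exp(ty)$.*

*Proof.* Lemma 2.3(a) applies to every $\mathbf 1$-neighborhood $U$. For each resulting $z$, we have $\exp(tz(0,t/n))\to\exp(t\gamma'(0))$ uniformly on compact sets. □

We say that $\pi$ satisfies **(T)** if, for all $x,y\in\mathfrak g$ and $w\in\mathcal H$,

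$$\big(e^{itH(x)/n}e^{itH(y)/n}\big)^nw\to e^{itH(x+y)}w\quad\text{uniformly for $t$ in compact sets.}$$

This holds whenever $G$ has the Trotter property. The second assertion of the next proposition extends [12, Lem. 3.4] and [15, Prop. 2.3].

**Proposition 2.5.** *Assume that $G$ has continuous evolution, or that $G$ is locally exponential, or that the Hölder vectors of $\pi$ are dense. Then $\pi$ satisfies* (T) *and $\mathcal H^\infty=\mathcal D_c^\infty(\mathfrak g)$.*

*Proof.* In each case Lemma 2.3 applies to every $U=U(w,\varepsilon)$.

Let $\gamma(t)=\exp(tx)\exp(ty)$ and apply Lemma 2.3(a) to $\gamma^{-1}$. For large $n$ and $|t|\le R$ we get

$$\|\pi(\gamma(t/n))^nw-\pi(\exp(-tz(0,t/n)))w\|<\varepsilon,$$

where $z(0,0)=-(x+y)$. This proves (T).

Now let $v\in\mathcal D_c^\infty(\mathfrak g)$ and $\omega:=\omega_v^1$. We claim that every smooth curve $\gamma$ with $\gamma(0)=\mathbf 1$ satisfies

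$$\pi(\gamma(1))v-v=\int_0^1\pi(\gamma(t))\,\omega(\delta\gamma(t))\,dt.\tag{1}$$

Fix $w$ and $\varepsilon$. Take $y_j$ as in Lemma 2.3(b), and put $g_j:=\exp(y_0/n)\cdots\exp(y_{j-1}/n)$. The $y_j$ lie in a compact set independent of $n$, and $\omega_v^2$ is continuous. Taylor's formula for each one-parameter group therefore gives

$$\pi(g_n)v-v=\frac1n\sum_{j<n}\pi(g_j)\omega(y_j)+O(1/n).$$

Since $g_j\in U(w,\varepsilon)\gamma(j/n)$, we have

$$|\langle\pi(g_j)v'-\pi(\gamma(j/n))v',w\rangle|\le\varepsilon\|v'\|\qquad\text{for all }v'\in\mathcal H.$$

Moreover $\max_j\|\omega(y_j)-\omega(\delta\gamma(j/n))\|\to0$. Letting $n\to\infty$, we see that the scalar products of the two sides of (1) with $w$ differ by at most $\varepsilon(\|v\|+\max_{[0,1]}\|\omega\circ\delta\gamma\|)$. This proves (1).

Applying (1) to the curves $t\mapsto\gamma(\tau t)$ and differentiating in $\tau$ shows that the orbit map of $v$ has derivative $\pi(g)\omega(y)$ in the direction $g.y$. This is continuous in $(g,y)$, so the orbit map is $C^1$.

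Finally, the maps $F_k(g,x_1,\dots,x_k):=\pi(g)\omega_v^k(x_1,\dots,x_k)$ are continuous, and multilinear in the $x_i$. By the previous paragraph, applied to $\omega_v^k(x_1,\dots,x_k)$, the partial derivative of $F_k$ in the direction $g.y$ is $F_{k+1}(g,y,x_1,\dots,x_k)$. Thus each $F_k$ is $C^1$, with a differential built from $F_k$ and $F_{k+1}$. Induction on $r$ shows that all $F_k$ are $C^r$. Hence $v\in\mathcal H^\infty$. □

### 2.2. Form sums and the main theorem

**Lemma 2.6.** *For every continuous $\pi$ and $c\in\mathbb R$, the set $\{x\in\mathfrak g:s_\pi(x)\le c\}$ is closed.*

*Proof.* We have $H(x)\ge-c$ if and only if $f(H(x))=0$ for all $f\in C_c^\infty(]-\infty,-c[)$. Now $f(H(x))v=\int\hat f(t)\pi(\exp tx)v\,dt$ with $\hat f$ integrable, and this depends continuously on $x$. □

In particular, if $s_\pi$ is bounded above near $x_0$ within a dense subspace containing $x_0$, as assumed in [15, Thm. 2.9], then $x_0\in W_\pi$.

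If $H(x)$ is bounded below, we denote its closed form by $a_x$ and its form domain by $Q(x)$. We use the following theorem of Kato [9].

> Let $A,B\ge0$ be self-adjoint. Let $\Pi$ be the projection onto the closure of $\mathcal D(A^{1/2})\cap\mathcal D(B^{1/2})$, and let $C$ be the self-adjoint operator on $\Pi\mathcal H$ defined by the sum of the two forms. Then $(e^{-\tau A/n}e^{-\tau B/n})^n\to e^{-\tau C}\Pi$ strongly for every $\tau>0$.

**Lemma 2.7.** *Assume* (T). *If $H(x)$ and $H(y)$ are bounded below, then so is $H(x+y)$, and*

$$Q(x+y)=Q(x)\cap Q(y),\qquad a_{x+y}=a_x+a_y .$$

*Proof.* Choose $c$ so that $A:=H(x)+c$ and $B:=H(y)+c$ are non-negative, and put $L:=H(x+y)+2c$. Fix $v\in\mathcal H$, with spectral measure $\mu$ for $L$. The functions

$$f_n(\zeta):=\big\langle(e^{i\zeta A/n}e^{i\zeta B/n})^nv,v\big\rangle$$

are holomorphic in the upper half plane, continuous on its closure, and bounded by $\|v\|^2$. By (T), $f_n(t)\to\int e^{itr}d\mu(r)$ for real $t$. The Poisson formula and dominated convergence give

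$$f_n(\sigma+i\tau)\to\int e^{i\sigma r-\tau|r|}\,d\mu(r)\qquad(\tau>0).$$

The limit is holomorphic by Montel's theorem. The Cauchy–Riemann equation at $\sigma=0$ reads $\int(|r|-r)e^{-\tau|r|}d\mu(r)=0$, so $\mu$ is supported in $[0,\infty[$. As $v$ was arbitrary, $L\ge0$, and $(e^{-\tau A/n}e^{-\tau B/n})^n\to e^{-\tau L}$ weakly.

Kato's theorem now gives $e^{-\tau L}=e^{-\tau C}\Pi$. Since $e^{-\tau L}$ is injective, $\Pi=\mathbf 1$ and $L=C$. □

**Proposition 2.8.** *Assume* (T). *Then $\mathcal D_c^\infty(\mathfrak g)=\mathcal D^\infty(x_0)$ for every $x_0\in W_\pi$.*

*Proof.* Only the inclusion $\supset$ needs proof. Choose $c\geq 0$ and a continuous seminorm $p$ with $H(x_0+y)\ge-c$ whenever $p(y)\le1$. Put

$$N:=H(x_0)+c+1\ge1,\qquad Q:=Q(x_0)=\mathcal D(N^{1/2}).$$

Equip $\mathcal D:=\mathcal D^\infty(x_0)$ with the seminorms $\|H(x_0)^mv\|$, $m\in\mathbb N_0$.

*Step 1: a common form domain.* Let $p(y)<r<1$. Apply Lemma 2.7 to the decompositions

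$$2x_0=(x_0+y)+(x_0-y),\qquad x_0+y=(1-r)x_0+r(x_0+y/r).$$

The first gives $Q\subset Q(x_0+y)$, and the second gives the reverse inclusion. Thus $b_y:=a_{x_0+y}-a_{x_0}$ is a hermitian form on $Q$.

By Lemma 2.7 and positive homogeneity, $y\mapsto b_y$ is affine on the ball $\{p<1\}$, and it vanishes at $0$. It therefore extends to a linear map on $\mathfrak g$. For $p(y)<1$ we have

$$b_{\pm y}(v,v)\ge-c\|v\|^2-a_{x_0}(v,v)\ge-\|N^{1/2}v\|^2 .$$

Hence there is a real linear map $K:\mathfrak g\to B(\mathcal H)$ with

$$b_y(v,w)=\langle K(y)N^{1/2}v,N^{1/2}w\rangle,\qquad\|K(y)\|\le p(y).$$

*Step 2: invariance of $\mathcal D$.* Put $U_t:=\pi(\exp tx_0)$ and $\alpha_t:=\mathrm{Ad}(\exp tx_0)$. Then $U_tH(x_0+y)U_t^{-1}=H(x_0+\alpha_ty)$, and $U_t$ commutes with $N^{1/2}$. Therefore

$$U_tK(y)=K(\alpha_ty)U_t .$$

This holds first when $p(y)<1$ and $p(\alpha_ty)<1$, and then for all $y$ and $t$ by scaling $y$.

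For $v\in\mathcal D$, the curve $t\mapsto K(\alpha_ty)U_tv$ is smooth. So $K(y)v\in\mathcal D$, and

$$(iH(x_0))^mK(y)v=\sum_{l=0}^m\binom ml K\big((\operatorname{ad}x_0)^ly\big)(iH(x_0))^{m-l}v .$$

Consequently $(y,v)\mapsto K(y)v$ is a continuous bilinear map $\mathfrak g\times\mathcal D\to\mathcal D$. The same is true for

$$S(y)v:=N^{1/2}K(y)N^{1/2}v .$$

*Step 3: identification of the generators.* Let $v\in\mathcal D$ and $p(y)<1$. For all $w\in Q=Q(x_0+y)$ we have $a_{x_0+y}(v,w)=\langle H(x_0)v+S(y)v,w\rangle$. Thus $v$ lies in the domain of $H(x_0+y)$, and $H(x_0+y)v=H(x_0)v+S(y)v$.

The unitaries $V_h:=e^{ihH(x_0+y)}e^{-ihH(x_0)}$ therefore satisfy $V_hv-v=ihS(y)v+o(h)$. For fixed $t$, telescoping gives

$$V_{t/n}^nv-v=\frac tn\sum_{j<n}V_{t/n}^j\,iS(y)v+o(1).$$

For every $w\in\mathcal H$,

$$\max_{j\le n}\|V_{t/n}^jw-e^{i(jt/n)H(y)}w\|\to0 .$$

Indeed, for large $j$ this follows from (T) with $j$ factors and time $jt/n$, and for bounded $j$ both terms tend to $w$. In the limit we obtain

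$$e^{itH(y)}v-v=\int_0^te^{i\tau H(y)}\,iS(y)v\,d\tau .$$

So $v$ lies in the domain of $H(y)$ and $H(y)v=S(y)v$. By homogeneity this holds for every $y\in\mathfrak g$. Step 2 now shows that $\mathcal D\subset\mathcal D_c^\infty(\mathfrak g)$. □

**Theorem 2.9.** *Let $G$ be a Lie group with a smooth exponential map. Let $\pi$ be a continuous unitary representation of $G$, and let $x_0\in W_\pi$.*

(a) *If $G$ is regular (or merely has continuous evolution), or if $G$ is locally exponential, then $\pi$ is semibounded and $\mathcal H^\infty=\mathcal D^\infty(x_0)$.*

(b) *For arbitrary $G$, the representation $\pi$ is semibounded if and only if its Hölder vectors are dense.*

(c) *If $G$ has the Trotter property, then $\mathcal D_c^\infty(\mathfrak g)=\mathcal D^\infty(x_0)$.*

*Proof.* Under the hypotheses of (a), or if the Hölder vectors are dense, Propositions 2.5 and 2.8 give $\mathcal H^\infty=\mathcal D_c^\infty(\mathfrak g)=\mathcal D^\infty(x_0)$. This space is dense by the spectral theorem. The converse in (b) holds because smooth vectors are Hölder vectors. Part (c) is a special case of Proposition 2.8. □

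### 2.3. Application to positive energy representations

**Corollary 2.10.** *Let $G$ be as in Theorem 2.9(a) and $d\in\mathfrak g$. Suppose that the closed convex cone generated by $\mathrm{Ad}(G)d$ has interior points. Then every continuous unitary representation with $H(d)\ge0$ is semibounded.*

*Proof.* The cone $\{s_\pi\le0\}$ is $\mathrm{Ad}$-invariant and contains $d$. It is closed by Lemma 2.6, and convex by Proposition 2.5 and Lemma 2.7. Hence $W_\pi\ne\emptyset$, and Theorem 2.9(a) applies. □

Let $A\ge0$ be an injective self-adjoint operator on a non-zero Hilbert space. Let $V_A$ be its Fréchet space of smooth vectors, with the symplectic form $\omega_A(x,y)=\operatorname{Im}\langle Ax,y\rangle$. The *standard oscillator group* is $G_A=\mathrm{Heis}(V_A,\omega_A)\rtimes\mathbb R$, where $\mathbb R$ acts by $e^{itA}$. Its Lie algebra is $\mathbb R\times V_A\times\mathbb R$, with

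$$[(t,v,s),(t',v',s')]=(\omega_A(v,v'),\,siAv'-s'iAv,\,0).$$

For diagonalizable $A$, the following is [15, Thm. 2.12].

**Theorem 2.11.** *For every such $A$, each continuous unitary representation of $G_A$ with $H(0,0,1)\ge0$ is semibounded.*

*Proof.* The group $G_A$ is regular, since its evolution equation is solved by three successive integrations. For $d=(0,0,1)$ and $w\in V_A$ we have

$$\mathrm{Ad}(\exp(0,w,0))d=\big(\tfrac12\|Aw\|^2,-iAw,1\big).$$

As $AV_A$ is dense in $V_A$, the closure of the orbit of $d$ contains $(\frac12\|x\|^2,x,1)$ for all $x\in V_A$. Averaging the points belonging to $x+y$ and $x-y$ gives $(\frac12\|x\|^2+\frac12\|y\|^2,x,1)$. The cone in Corollary 2.10 therefore contains the open set $\{(t,x,s):s>0,\ 2st>\|x\|^2\}$. □

## 3. A counterexample

We construct a space $X$ with a discontinuous linear functional $\lambda$, and two non-linear maps $P,T:X\to X$. The map $P$ preserves $\lambda$, although its derivatives take values in $\ker\lambda$. The map $T$ is a change of coordinates which makes $\lambda$ continuous. Together they produce a Lie group on which $\lambda$ is a continuous homomorphism vanishing on the image of the exponential map.

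In this section $E$ denotes an arbitrary locally convex space, and subspaces carry the induced topology. A map from $E$ into a subspace is smooth if and only if it is smooth into the ambient space and all its derivatives take values in the subspace.

### 3.1. The space $X$ and the maps $P$ and $T$

**Definition 3.1.** Put $\varepsilon_n:=16^{-n}$ and $\delta_n:=8^{-n}$. Let $V:=\prod_{n\ge1}\mathbb R^n$ with the product topology. We write $x=(x_{n,j})_{1\le j\le n}$ and call $(x_{n,1},\dots,x_{n,n})$ the $n$-th *block* of $x$.

Let $X$ consist of those $x\in V$ for which there are $\lambda(x)\in\mathbb R$ and $m\in\mathbb N$ with

$$\#\{j:|x_{n,j}-\lambda(x)|>m\varepsilon_n\}\le m\qquad\text{for all }n .$$

The number $\lambda(x)$ is unique, $X$ is a linear subspace, and $\lambda$ is linear. Put $Z:=\ker\lambda$. It contains every vector with at most one non-zero entry in each block.

Let $e_k\in X$ have all entries $1$ in the blocks $n\ge k$, and all other entries $0$. Then $\lambda(e_k)=1$.

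A smooth map $E\to X$ is *horizontal* if all its derivatives of order at least $1$ take values in $Z$. The smooth maps $E\to Z$ are exactly the horizontal maps with values in $Z$.

The median on $\mathbb R^n$, taken to be the $\lceil n/2\rceil$-th smallest entry, is $1$-Lipschitz for the maximum norm. Convolve it with a smooth probability density supported in $[-\varepsilon_n,\varepsilon_n]^n$, and apply the result to the $n$-th block. This defines a smooth function $b_n:V\to\mathbb R$. Adding a constant $t$ to every entry of the $n$-th block adds $t$ to $b_n$.

For $x\in X$ and $n>2m$, the median of the $n$-th block lies within $m\varepsilon_n$ of $\lambda(x)$. Hence

$$b_n(x)-\lambda(x)=O(\varepsilon_n)=o(\delta_n)\qquad(x\in X).\tag{2}$$

**Lemma 3.2.** *There is a smooth map $P:V\to V$ with $P(X)\subset X$ and $\lambda\circ P=\lambda$ on $X$, such that $P\circ F$ is horizontal for every smooth $F:E\to X$.*

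*Proof.* Choose smooth non-decreasing functions $\sigma_n:\mathbb R\to\mathbb R$ with $\sigma_n=l$ on $[l+\frac1{2n},l+1]$ for all $l\in\mathbb Z$. Then $|\sigma_n(t)-t|\le2$, and $\sigma_n$ is locally constant outside the closed set $\mathbb Z+[0,\frac1{2n}]$. Put

$$P(x)_{n,j}:=\varepsilon_n\,\sigma_n\Big(\frac{b_n(x)}{\varepsilon_n}+\frac jn\Big).$$

Then $|P(x)_{n,j}-b_n(x)|\le3\varepsilon_n$. By (2), $P$ preserves $X$ and $\lambda$.

For each real $t$, at most one of the numbers $t+j/n$, $1\le j\le n$, lies in $\mathbb Z+[0,\frac1{2n}]$. So at any point of $E$, all but at most one entry of the $n$-th block of $P\circ F$ are locally constant. Every derivative of $P\circ F$ thus has at most one non-zero entry per block, and lies in $Z$. □

**Lemma 3.3.** *There is a bijection $T:X\to X$ with the following properties.*

(a) *A map $F:E\to X$ is smooth if and only if $T\circ F$ is smooth and $\lambda\circ T\circ F$ is continuous.*

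(b) *If $F:\mathbb R\to X$ is smooth and $(T\circ F)'(0)=0$, then $F'(0)=0$.*

*Proof.* Choose smooth functions $\theta_n:\mathbb R\to[-2\delta_n,2\delta_n]$ with $\theta_n(t)=t$ for $|t|\le\delta_n$. Put

$$\kappa_n(t):=t-\theta_n(t),\qquad y_n:=b_n-b_{n+1},\qquad c_n:=\kappa_n\circ y_n .$$

For $x\in X$, (2) gives $|y_n(x)|<\delta_n$ for all large $n$. Hence

$$T(x):=x+\sum_{n\ge1}c_n(x)e_n$$

is a finite sum and lies in $X$.

*Bijectivity.* Adding $te_k$ to a vector lowers $y_{k-1}$ by $t$ and leaves the other $y_n$ unchanged. So, for $x'\in X$, the solutions of $Tx=x'$ are the vectors $x=x'-\sum t_ne_n$ where $(t_n)$ is finitely supported and

$$t_n=\kappa_n\big(y_n(x')+t_{n+1}\big)\qquad(n\ge1).\tag{3}$$

In that case $t_n=c_n(x)$. Choose $N$ with $|y_n(x')|\le\delta_n$ for $n\ge N$. By descending induction, a finitely supported solution of (3) vanishes for $n\ge N$, and (3) then determines the other terms. This prescription does solve (3). Thus $T$ is bijective.

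*Two identities.* Since $\lambda(x)=b_N(x)-\sum_{n\ge N}y_n(x)$ for every $N$, we have

$$\lambda(Tx)=b_1(x)-\sum_{n\ge1}\theta_n(y_n(x)),\tag{4}$$

$$b_N(Tx)-\lambda(Tx)=y_N(x)+\sum_{n>N}\theta_n(y_n(x)).\tag{5}$$

The series in (4) converges uniformly, so $\lambda\circ T$ is continuous on $X$. The sum in (5) has modulus at most $2\delta_N/7$. Therefore

$$|b_N(Tx)-\lambda(Tx)|<\delta_N/2\quad\Longrightarrow\quad c_N(x)=0.\tag{6}$$

*Smoothness.* Call a sequence of smooth functions $f_n:E\to\mathbb R$ *germwise finite* if, at every point, all but finitely many $f_n$ have zero germ. In that case $\sum f_ne_n$ is a smooth map $E\to X$. Indeed, each block involves only finitely many terms, and the value and all derivatives at a given point are finite linear combinations of the $e_n$.

If $F$ is smooth, then $(c_n\circ F)$ is germwise finite by (2). So $T\circ F$ is smooth, and $\lambda\circ T\circ F$ is continuous by (4).

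Conversely, let $\tilde F:=T\circ F$ be smooth, with $\lambda\circ\tilde F$ continuous. Fix $u\in E$. For each large $N$, (2) and continuity give $|b_N\circ\tilde F-\lambda\circ\tilde F|<\delta_N/2$ near $u$. By (6), $c_N\circ F=0$ near $u$. Near $u$, the recursion (3) then expresses each $c_n\circ F$ with $n<N$ as a smooth function of $y_n\circ\tilde F,\dots,y_{N-1}\circ\tilde F$.

Hence $(c_n\circ F)$ is a germwise finite sequence of smooth functions, and $F=\tilde F-\sum(c_n\circ F)e_n$ is smooth. This proves (a). The same local formulas and the chain rule give (b). □

### 3.2. The group

**Theorem 3.4.** *There is an abelian Lie group $G$, diffeomorphic to a metrizable locally convex space, with a smooth exponential map and a non-trivial continuous character $\chi:G\to\mathrm U(1)$ such that $\chi\circ\exp=1$. As a representation on $\mathbb C$, it satisfies $W_\chi=\mathfrak g$ and has no non-zero smooth vector. In particular,* [15, Conj. 4.1] *is false.*

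*Proof.* Let $\mathcal E:=(X\times Z)^{\mathbb N_0}$ with the product topology.

*Step 1: a bijection $\Psi:\mathcal E\to X\times\mathcal E$.* Given $(\xi_k,\zeta_k)_{k\ge0}\in\mathcal E$, put $u_0:=T\xi_0$ and $u_k:=\xi_k$ for $k\ge1$. Then define, for $k\geq 0$,

$$a_k:=\zeta_k+P(u_k),\qquad \xi_k':=u_k-a_k+a_{k+1},\qquad \zeta_k':=a_{k+1}-P(\xi_k').\tag{7}$$

We have $\lambda(a_k)=\lambda(u_k)$, hence $\lambda(\xi'_k)=\lambda(a_{k+1})$ and $\zeta'_k\in Z$. Set

$$\Psi\big((\xi_k,\zeta_k)_k\big):=\big(a_0,(\xi_k',\zeta_k')_k\big).$$

Conversely, given any $(a_0,(\xi_k',\zeta_k')_k)\in X\times\mathcal E$, the equations (7) have the unique solution

$$a_{k+1}=\zeta'_k+P(\xi'_k),\qquad u_k=\xi'_k+a_k-a_{k+1},\qquad \zeta_k=a_k-P(u_k).\tag{8}$$

Here $\lambda(a_{k+1})=\lambda(\xi_k')$, hence $\lambda(u_k)=\lambda(a_k)$ and $\zeta_k\in Z$. Since $T$ is bijective, so is $\Psi$.

*Step 2: smooth maps into $\mathcal E$.* Call a smooth map $(a,f):E\to X\times\mathcal E$ *admissible* if $a$ is horizontal and $\lambda\circ a$ is continuous. We claim that

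$$F:E\to\mathcal E\text{ is smooth}\iff\Psi\circ F\text{ is admissible}.\tag{9}$$

Regard all variables in (7) and (8) as functions on $E$.

Suppose that $F$ is smooth. By Lemma 3.3(a), the $u_k$ are smooth into $X$ and $\lambda\circ u_0$ is continuous. By Lemma 3.2 and (7), the $a_k$ are horizontal, the $\xi_k'$ are smooth into $X$, and the $\zeta'_k$ are horizontal. As the $\zeta'_k$ take values in $Z$, they are smooth into $Z$. Finally, $\lambda\circ a_0=\lambda\circ u_0$ is continuous. So $\Psi\circ F$ is admissible.

Suppose that $\Psi\circ F$ is admissible. Then (8) shows in the same way that the $a_k$ are horizontal, the $u_k$ are smooth into $X$, and the $\zeta_k$ are smooth into $Z$. Since $\lambda\circ u_0=\lambda\circ a_0$ is continuous, Lemma 3.3(a) shows that $\xi_0=T^{-1}u_0$ is smooth. This proves (9).

*Step 3: the Lie group.* Let $G$ be the manifold $\mathcal E$ with the group law

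$$g\cdot g':=\Psi^{-1}\big(\Psi(g)+\Psi(g')\big).$$

Sums and negatives of admissible maps are admissible. Applying (9) to the two projections $\mathcal E\times\mathcal E\to\mathcal E$ and to $\mathrm{id}_{\mathcal E}$ therefore shows that multiplication and inversion are smooth. Thus $G$ is an abelian Lie group, with $\mathbf 1=\Psi^{-1}(0)$ and $\mathfrak g=\mathcal E$.

*Step 4: the exponential map.* By (9), $\Psi$ itself is admissible. So $D:=\mathrm d\Psi(\mathbf 1)$ is a continuous linear map from $\mathfrak g$ into $Z\times\mathcal E$.

The map $D$ is injective. Indeed, let $Dw=0$ and $F(t):=\mathbf 1+tw$, the sum being taken in the vector space $\mathcal E$. Then $(\Psi\circ F)'(0)=0$. By (8), all $a_k$, $u_k$ and $\zeta_k$ have derivative $0$ at $t=0$. By Lemma 3.3(b), so does $\xi_0$. Hence $w=0$.

Since its first component is a smooth map into $Z$, the map $D$ is admissible. By (9),

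$$\exp:=\Psi^{-1}\circ D:\mathfrak g\to G$$

is smooth, and it is a homomorphism on $(\mathfrak g,+)$. For $\gamma(t):=\exp(tw)$ we have $\Psi(\gamma(t))=tDw$. Thus $D\gamma'(0)=Dw$, and so $\gamma'(0)=w$. Hence $\exp$ is an exponential map for $G$.

*Step 5: the character.* Let $a_0:G\to X$ be the first component of $\Psi$, and put

$$\chi(g):=e^{i\lambda(a_0(g))}.$$

This is a homomorphism. It is continuous because $\Psi$ is admissible, and non-trivial because $a_0$ is surjective. Since $a_0(\exp\mathfrak g)\subset Z$, we have $\chi\circ\exp=1$. Hence $s_\chi=0$ and $W_\chi=\mathfrak g$.

If $\chi$ were smooth, its differential would vanish at $\mathbf 1$, and hence everywhere. Then $\chi$ would be constant on the connected group $G$, a contradiction. □

**Remark 3.5.** This group has the Trotter property, because $\exp$ is a homomorphism. So the conclusion of Theorem 2.9(c) cannot be strengthened to smoothness: here $\mathcal D_c^\infty(\mathfrak g)=\mathbb C$ and $\mathcal H^\infty=\{0\}$.

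The example also shows that a continuous homomorphism between Lie groups modeled on general locally convex spaces need not be smooth. It does not answer Milnor's question [10] for complete model spaces.

## 4. Open problems

Incompleteness is unavoidable in an abelian counterexample. If $G$ is abelian with a smooth exponential map and $\mathfrak g$ is Mackey complete, then the evolution of $\xi$ is $t\mapsto\exp\int_0^t\xi$, so $G$ is regular. Our results leave the following case undecided.

**Problem 4.1.** *Let $G$ have a smooth exponential map and a Mackey complete Lie algebra. Does $W_\pi\neq\emptyset$ imply that $\pi$ is smooth?*

By Theorem 2.9, a counterexample would need a group that is neither regular nor locally exponential, and a representation whose Hölder vectors are not dense.

In Theorem 3.4 the generators still have a dense common domain. A positive answer to the next question would show, by Proposition 2.8, that this is always so when $W_\pi\ne\emptyset$.

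**Problem 4.2.** *Does* (T) *hold for every continuous unitary representation of every Lie group with a smooth exponential map?*
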